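# On the Isomorphism Problem for Special Monoids

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider a monoid $M$ with generators $a_1,\dots,a_n$ and finitely many defining relations

$$A_i=1\qquad(i=1,\dots,k).\tag{1}$$

Such a monoid is called *special*. These are the $(k,\ell)$-semigroups of G. S. Makanin's dissertation [8]. An element $p$ is *right invertible* if $pq=1$ for some $q$; left invertible elements are defined dually. Elements with both properties are *units*. They form the group $U(M)$, which in [8] is called the maximal subgroup.

S. I. Adian [1] reduced the identity problem for special monoids to the identity problem for groups when the words $A_i$ have equal lengths. Makanin [8] removed this restriction, treated the divisibility problems, and constructed a presentation of $U(M)$. L. Zhang gave shorter proofs by rewriting [19], and reduced the conjugacy problem to $U(M)$ [18]. Thus two of Dehn's three problems have been reduced to problems about groups. The present work does this for the third, the isomorphism problem.

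The group of units alone is not enough. A *marked group* $(G;S_1,\dots,S_r)$ is a group with a finite list of finite tuples of its elements. An *isomorphism* onto $(G';S_1',\dots,S_r')$ is a group isomorphism $\theta$ such that for every $j$ there is $z_j\in G'$ with $S_j'=z_j^{-1}\theta(S_j)z_j$, entry by entry.

In Sections 1.1 and 1.2 we classify special monoids up to isomorphism and describe all isomorphisms between them. Every special monoid has a presentation without overlaps over its group of units. This presentation is unique, up to an isomorphism of the group, renaming the letters, and multiplying the letters by units.

In Section 1.3 it is proved that, for any recursively enumerable class of finitely presented groups, *the isomorphism problem for special monoids with units in the class is equivalent to the isomorphism problem for marked groups in the class*. In particular, the isomorphism problem is solvable for special monoids with hyperbolic groups of units. On the other hand, it is unsolvable for the special monoids whose group of units is a certain fixed group with solvable identity problem. I know of no earlier reduction of this kind. The nearest work is that of G. U. Oganesian [14] on semigroups with one relation, where the problem is reduced to the identity problem for relations $bUa=a$.

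In Section 1.4 it is proved that a special monoid which is not a group is distinguished from all other special monoids by one first-order sentence. For free monoids a stronger statement is due to O. Kharlampovich and L. López [5]. Groups must be excluded, since non-abelian free groups are elementarily equivalent [6, 17].

In Chapter 2 it is proved that membership in rational subsets is solvable in $M$ if and only if it is solvable in $U(M)$. C. F. Nyberg-Brodda [13] proved solvability when $U(M)$ is virtually free. We also show that the corresponding reduction for membership in submonoids is false.

The central question of this subject is the identity problem for monoids with one arbitrary relation $A=B$ (see [12]). It is not solved here: all our results concern relations of the form (1). Nor do we solve the isomorphism problem for all special monoids with one relation, which contains that problem for positive one-relator groups.

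The splitting of overlapping words in Section 1.1 is the idea of Adian and Makanin, and Lemma 1 is a variant of the normal forms in [8, 19]. The new step is Lemma 3, which recovers the normal form from the abstract monoid.

# Chapter 1. The isomorphism problem for special monoids

## 1.1. Construction of presentations without overlaps

Let $G$ be a group and $X$ a finite alphabet. Denote by $F(G,X)$ the monoid free product of $G$ with the free monoid on $X$. Its elements will be called *words*. Every word has a unique expression

$$W=g_0x_1g_1\cdots x_ng_n\qquad(g_i\in G,\ x_i\in X).$$

The $g_i$ are its *coefficients*, and $|W|=n$ is its *length*. For $1\le i\le j\le n$, the word

$$W[i,j]=x_ig_ix_{i+1}\cdots g_{j-1}x_j$$

is a *segment* of $W$. It is *initial* if $i=1$, *terminal* if $j=n$, and *proper* if it is not both.

**Definition 1.** Let $\mathcal R$ be a finite list of words $R_1,\dots,R_k$, called *relators*, each of the form

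$$R=x_1g_1x_2g_2\cdots x_ng_n,\qquad n\ge2.\tag{2}$$

The *core* of $R$ is the segment $R[1,n]$. The list is *overlap-free* if it has the following two properties.

I. For $i\ne j$, the core of $R_i$ is not a segment of $R_j$.

II. No proper initial segment of any $R_i$ is a proper terminal segment of any $R_j$, the case $i=j$ included.

We denote by $M(G,X,\mathcal R)$ the quotient of $F(G,X)$ by the relations $R_i=1$. This notation will be used only for overlap-free lists.

A *reduction* of a word replaces a segment equal to the core of a relator (2) by $g_n^{-1}$. A word is *reduced* if none of its segments is a core.

**Lemma 1.** *Every element of $M(G,X,\mathcal R)$ is represented by exactly one reduced word. This is the unique shortest word representing it.*

*Proof.* Two words represent the same element exactly when they are connected by reductions and their inverses. Reductions decrease length. By I and II, two different occurrences of cores in a word share no letter, so the two reductions can be made in either order with the same result. The rewriting is therefore terminating and locally confluent, and hence confluent. ∎

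In particular, $G$ embeds in $M(G,X,\mathcal R)$. The *length* $|u|$ of an element is the length of its reduced word. A pair of elements $(u,v)$ is *reduced* if the product of their reduced words is reduced, that is, if $|uv|=|u|+|v|$.

**Lemma 2.** *If $p$ is right invertible, then $(u,p)$ is reduced for every $u$. If $q$ is left invertible, then $(q,v)$ is reduced for every $v$. The group of units of $M(G,X,\mathcal R)$ is $G$.*

*Proof.* Let $P$ be the reduced word of $p$, and let $n=|P|$. We first prove, by induction on $n$:

(∗) for each $1\le j\le n$ there is $i\le j$ such that $P[i,j]$ is a proper initial segment of a relator.

Let $n>0$, and choose a reduced word $Q$ with $PQ=1$ in the monoid. By Lemma 1 the word $PQ$ contains a core. This core contains the last letter of $P$ and the first letter of $Q$. If it starts at the $i$-th letter of $P$, then (∗) holds for all $j\ge i$. The part of $P$ preceding that letter is reduced, right invertible and shorter than $P$. The inductive hypothesis gives (∗) for $j<i$.

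Suppose now that $(u,p)$ is not reduced. Then some $P[1,j]$ is a proper terminal segment of a relator. So is the segment $P[i,j]$ supplied by (∗), contrary to II. This proves the first assertion, and the second is symmetrical.

If $p$ is a unit, then $(p^{-1},p)$ is reduced. Hence $|p^{-1}|+|p|=0$, and $p\in G$. ∎

**Theorem 1.** *A monoid $M$ is special if and only if it is isomorphic to some $M(G,X,\mathcal R)$ with $G$ finitely presented. In that case $G\cong U(M)$.*

*Proof.* A finitely presented group has a special presentation. Adding the letters $X$ and the relations $R_i=1$ gives a special presentation of $M(G,X,\mathcal R)$.

Conversely, let $M$ be special. Consider all choices of a finitely generated subgroup $G\le U(M)$, a finite set $X$ mapped into $M$, and words $R_1,\dots,R_k$ of $F(G,X)$, such that the natural homomorphism induces an isomorphism

$$F(G,X)/(R_1=\dots=R_k=1)\longrightarrow M.$$

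The presentation (1) is one such choice, with $G$ trivial. Take a choice for which the weight $\sum_i(|R_i|^2+1)$ is least. For $g\in G$ the relations $gW=1$ and $Wg=1$ are equivalent, so we may assume that every $R_i$ of positive length begins with a letter. In each of the following cases the weight could be decreased.

(a) Some $R_i$ has length $0$. It is then the identity of $G$, and can be deleted.

(b) Some $R_i$ equals $xg$. Delete $R_i$ and $x$, and substitute $g^{-1}$ for $x$ in the other words.

(c) Property I fails. Shorten $R_j$ by a reduction using $R_i$.

(d) Property II fails. Then $R_i=PQ$, where the proper initial segment $P$ is also a terminal segment of some $R_j$. Thus $P$ is both right and left invertible in $M$, and represents a unit $u$. Replace $G$ by the subgroup generated by $G$ and $u$, and replace $R_i$ by the two words $Pu^{-1}$ and $uQ$. Let $M'$ be the monoid so defined.

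The old relations hold in $M'$, and the new ones hold in $M$. This gives homomorphisms $M\to M'\to M$ whose composite is the identity. The first is onto, because $u=P$ and $u^{-1}=Q$ in $M'$. So both are isomorphisms. The weight has decreased, since

$$|P|^2+|Q|^2+2<(|P|+|Q|)^2+1.$$

Hence the list $\mathcal R$ is overlap-free, and $G=U(M)$ by Lemma 2.

It remains to see that $G$ is finitely presented. This is known [8, 19], and also follows quickly here. Fix finitely many generators of $G$, and express the coefficients of $\mathcal R$ in them. Imposing the relations of $G$ one at a time gives finitely presented groups $G_1,G_2,\dots$. The list $\mathcal R$ is overlap-free over each $G_t$, because segments equal over $G_t$ are equal over $G$. As $M$ is finitely presented, the map $M(G_t,X,\mathcal R)\to M$ is an isomorphism for some $t$. By Lemma 1, so is $G_t\to G$. ∎

## 1.2. Isomorphisms of special monoids

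Throughout this section, $M=M(G,X,\mathcal R)$ and $M'=M(G',X',\mathcal R')$.

**Lemma 3.** *A pair $(u,v)$ of elements of $M$ is not reduced if and only if there exist $p,q\in M$ with*

$$pq=1,\qquad qp\ne1,\qquad u\in Mp,\qquad v\in qM.\tag{3}$$

*Proof.* Suppose the pair is not reduced. For some relator (2), some $1\le j<n$ and some $h\in G$, the reduced words of $u$ and $v$ have the forms

$$U'\,R[1,j]\,h\qquad\text{and}\qquad h^{-1}g_j\,R[j+1,n]\,V'.\tag{4}$$

Put $p=R[1,j]h$ and $q=h^{-1}g_jR[j+1,n]g_n$. Then $pq=1$, $u\in Mp$ and $v\in qM$. Since $|p|=j>0$, the element $p$ is not a unit, so $qp\ne1$.

Conversely, suppose (3) holds, and let $P,Q$ be the reduced words of $p,q$. By Lemma 2, the reduced words of $u$ and $v$ have the forms $U'P$ and $QV'$. As $p$ is not a unit, $PQ$ has positive length. It represents $1$, so it is not reduced. Therefore $U'PQV'$ is not reduced either. ∎

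**Lemma 4.** *Every isomorphism $M\to M'$ maps the elements of length one onto the elements of length one.*

*Proof.* An element has length one exactly when it is a non-unit and is not the product of a reduced pair of non-units. By Lemma 3, this condition refers only to the multiplication of the monoid. ∎

**Definition 2.** The *skeleton* of the relator (2) is the word $x_1x_2\cdots x_n$. A *matching* of $(X,\mathcal R)$ with $(X',\mathcal R')$ consists of a bijection $\pi\colon X\to X'$ and a bijection $R\mapsto R'$ of the lists of relators, such that $\pi$ takes the skeleton of each $R$ to the skeleton of $R'$.

**Definition 3.** The *graph* $\Gamma$ of the presentation has two vertices $x^-,x^+$ for each $x\in X$. Each relator (2) contributes $n$ edges. The $i$-th runs from $x_i^+$ to $x_{i+1}^-$ and has label $g_i$, where $x_{n+1}=x_1$.

A matching identifies $\Gamma$ with the graph $\Gamma'$ of the second presentation, apart from the labels.

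**Theorem 2.** *The isomorphisms $M\to M'$ are exactly the maps induced by*

$$g\mapsto\theta(g),\qquad x\mapsto z(x^-)\,\pi(x)\,z(x^+)^{-1}\qquad(g\in G,\ x\in X),\tag{5}$$

*where $\theta\colon G\to G'$ is an isomorphism, $\pi$ belongs to a matching, and $z$ is a function from the vertices of $\Gamma$ to $G'$, such that the coefficients of matched relators satisfy*

$$g_i'=z(x_i^+)^{-1}\,\theta(g_i)\,z(x_{i+1}^-)\qquad(i=1,\dots,n).\tag{6}$$

*Proof.* For any isomorphism $\theta$, bijection $\pi$ and function $z$, formula (5) defines a length-preserving isomorphism $\Phi\colon F(G,X)\to F(G',X')$. Its inverse has the same form. Condition (6) says that

$$R'=z(x_1^-)^{-1}\,\Phi(R)\,z(x_1^-).\tag{7}$$

If this holds for all relators, then $\Phi$ induces an isomorphism $M\to M'$.

Now let $\varphi\colon M\to M'$ be any isomorphism. By Lemma 2, it restricts to an isomorphism $\theta\colon G\to G'$. The elements of length one in $M$ form the disjoint union of the sets $GxG$, for $x\in X$. By Lemma 4, $\varphi$ maps these sets bijectively onto the sets $G'x'G'$. So $\varphi$ is induced by a map $\Phi$ of the form (5), with $\pi$ a bijection.

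By Lemma 1, a word is reduced exactly when it is a shortest representative of its element. Hence $\Phi$ and $\Phi^{-1}$ take reduced words to reduced words. By I, the cores are exactly the words $W=W[1,n]$ which are not reduced, but whose proper segments are all reduced. Also, $\Phi(W[i,j])$ differs from $\Phi(W)[i,j]$ only by coefficients at the two ends. It follows that $W\mapsto\Phi(W)[1,n]$ is a bijection from the cores of $\mathcal R$ to the cores of $\mathcal R'$. Different relators have different cores, so we obtain a matching.

The two sides of (7) now agree except possibly in the last coefficient. Both represent $1$ in $M'$, and $G'$ embeds in $M'$. Hence the last coefficients agree too. ∎

Condition (6) can be stated in terms of marked groups. Let $\Gamma_1,\dots,\Gamma_r$ be the connected components of $\Gamma$. In each $\Gamma_j$, choose a base vertex $o_j$ and a finite basis of loops for the fundamental group. The *label* of a path is the product of the labels of its edges, inverted for edges crossed backwards. Let $S_j$ be the tuple of labels of the basis loops. Given a matching, let $S_j'$ be the tuple of labels of the corresponding loops in $\Gamma'$.

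**Lemma 5.** *The monoids $M$ and $M'$ are isomorphic if and only if, for some matching, the marked groups $(G;S_1,\dots,S_r)$ and $(G';S_1',\dots,S_r')$ are isomorphic.*

*Proof.* Fix a matching and an isomorphism $\theta$. For a path $\gamma$, write $g(\gamma)$ and $g'(\gamma)$ for its two labels. If $z$ satisfies (6), then every path $\gamma$ from $s$ to $t$ satisfies

$$g'(\gamma)=z(s)^{-1}\theta(g(\gamma))z(t).$$

In particular, $S_j'=z(o_j)^{-1}\theta(S_j)z(o_j)$.

Conversely, let $S_j'=z_j^{-1}\theta(S_j)z_j$. Then $g'(\gamma)=z_j^{-1}\theta(g(\gamma))z_j$ for every loop $\gamma$ at $o_j$. For each vertex $t$ of $\Gamma_j$, choose a path $\gamma_t$ from $o_j$ to $t$, and put

$$z(t)=\theta(g(\gamma_t))^{-1}\,z_j\,g'(\gamma_t).$$

For an edge $e$ from $s$ to $t$, the loop $\gamma_se\gamma_t^{-1}$ gives $g'(e)=z(s)^{-1}\theta(g(e))z(t)$. This is (6), and the lemma follows from Theorem 2. ∎

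## 1.3. Solving the isomorphism problem

Let $\mathcal K$ be a recursively enumerable set of finite group presentations. We say that a special monoid *has units in* $\mathcal K$ if its group of units is isomorphic to a group presented in $\mathcal K$. The monoid is given only by its presentation (1).

**Lemma 6.** *Suppose one algorithm solves the identity problem for all presentations in $\mathcal K$. Then there is an algorithm which, for any special monoid $M$ with units in $\mathcal K$, finds $G\in\mathcal K$, $X$ and $\mathcal R$ with $M\cong M(G,X,\mathcal R)$.*

*Proof.* Properties I and II can be checked by comparing finitely many coefficients. We can therefore enumerate all triples $(G,X,\mathcal R)$ with $G\in\mathcal K$ and $\mathcal R$ overlap-free, and write down a finite presentation of each of the resulting monoids. An isomorphism between finitely presented monoids is certified by two maps on generators and finitely many derivations. Search through all triples and all certificates in parallel. By Theorem 1, the search ends. ∎

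**Lemma 7.** *From a finitely presented marked group $(G;S_1,\dots,S_r)$ one can construct a special monoid with group of units $G$, in such a way that two marked groups with the same numbers and lengths of tuples are isomorphic if and only if their monoids are isomorphic.*

*Proof.* Let $S_j=(s_{j1},\dots,s_{jm_j})$, and put $s_{j0}=1$. Take the letters $c,d,p_1,q_1,\dots,p_r,q_r$ and the single relator

$$c\,\prod_{j=1}^{r}\prod_{i=0}^{m_j}(p_j\,s_{ji}\,q_j)\;d.$$

It is overlap-free, because $c$ occurs only at its beginning. Every letter occurs in its skeleton, so the identity is the only matching between two such presentations.

The vertices $p_j^+$ and $q_j^-$ form a component of $\Gamma$, with parallel edges labelled $1,s_{j1},\dots,s_{jm_j}$. This component gives the tuple $S_j$. All edges of the other components have label $1$. Now apply Lemma 5. ∎

**Theorem 3.** *Let $\mathcal K$ be a recursively enumerable set of finite group presentations. The isomorphism problem for special monoids with units in $\mathcal K$ is solvable if and only if the isomorphism problem for marked groups presented in $\mathcal K$ is solvable.*

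*Proof.* Lemma 7 reduces the second problem to the first.

Suppose the second problem is solvable. We have $w=1$ in $G$ exactly when $(G;(w))$ and $(G;(1))$ are isomorphic, so Lemma 6 applies. Given two special monoids with units in $\mathcal K$, compute overlap-free presentations of both. There are finitely many matchings between these presentations. For each matching, compute the two marked groups of Lemma 5 and test them for isomorphism. ∎

We use two published results on word-hyperbolic groups, with torsion allowed. First, the set of finite presentations of hyperbolic groups is recursively enumerable (P. Papasoglu [15]). Second, there is an algorithm which decides whether two marked hyperbolic groups, given by finite presentations, are isomorphic (F. Dahmani and V. Guirardel [4], where markings are called marked peripheral structures). Theorem 3 now gives the following.

**Theorem 4.** *There is an algorithm which decides whether two special monoids with hyperbolic groups of units are isomorphic.* ∎

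**Remark 1.** Theorem 4 covers all monoids with one relation $V^n=1$, where $V$ is non-empty and $n\ge2$. By Adian's theorem [1, 19], the group of units of a monoid with one relation $A=1$ has one generator for each distinct minimal invertible factor of $A$, and its relator is $A$ written in these factors. Since $V$ is invertible, this relator is a proper power. The group is therefore hyperbolic, by B. B. Newman's spelling theorem [11].

**Theorem 5.** *There is a finitely presented group $G$ with solvable identity problem such that the isomorphism problem for special monoids with group of units $G$ is unsolvable.*

*Proof.* Take $G$ with solvable identity problem and unsolvable conjugacy problem [9], and let $S$ be a tuple of generators. An automorphism taking $S$ to a conjugate of $S$ is inner. So $(G;S,(w))$ and $(G;S,(w'))$ are isomorphic exactly when $w$ and $w'$ are conjugate. Apply Lemma 7. ∎

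**Remark 2.** Some hypothesis is needed in Lemma 6, since no algorithm computes $U(M)$ for all special monoids (compare [10]). Let $G$ be finitely presented with unsolvable identity problem. For $w\in G$, impose on $F(G,\{p,q,t\})$ the relations $pq=1$ and $pwqtt=1$. If $w\ne1$, these are overlap-free and the group of units is $G$. If $w=1$, the group of units is $G*\mathbb Z/2$. These two groups have different abelianizations, so a presentation of the group of units would decide whether $w=1$.

## 1.4. Elementary equivalence of special monoids

All formulas are first-order formulas in the language of monoids. By Lemmas 2–4, there are fixed formulas which define, in every $M(G,X,\mathcal R)$, the units, the reduced pairs and the elements of length one. The coding of sequences below follows W. V. Quine's method [16].

Replacing each letter $x$ by any element of $GxG$ changes the coefficients as in (6). This preserves properties I and II. Thus any representatives of the sets $GxG$ may be taken as the letters.

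**Lemma 8.** *Let $G$ be a group with a special presentation on generators $\gamma_1,\dots,\gamma_m$, which are distinct and non-trivial in $G$. There is a formula $\psi(y,c_1,\dots,c_m)$ with the following property. In every special monoid $N$, and for every $y$ of length one, $\psi$ holds if and only if $\gamma_i\mapsto c_i$ defines an isomorphism $G\to U(N)$.*

*Proof.* First require that the $c_i$ be distinct non-trivial units satisfying the defining relations of $G$.

Take $y$ as one of the letters of $N$. By II, the first and last letters of a core are different. So every word involving only the letter $y$ is reduced. Consequently the elements

$$yh_1\,yh_2\cdots yh_t\qquad(t\ge0,\ h_i\in U(N))$$

form a free monoid $\Sigma$ on the elements $yh$. We regard them as finite sequences of units.

The set $\Sigma$ is definable. An element $w\ne1$ belongs to it exactly when $w$ is the product of a reduced pair $(y,w')$, and in every factorization $w=uev$ with $|e|=1$ and with $(u,e)$ and $(ue,v)$ reduced, we have $e\in U(N)\,y\,U(N)$. Hence formulas can quantify over finite sequences of units and refer to their concatenation.

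Call a non-empty sequence a *path* if any two consecutive terms $h,h'$ satisfy $h'=hc_i$ for some $i$. The homomorphism $G\to U(N)$ is onto exactly when every unit is the last term of a path beginning with $1$. This is a first-order condition.

A *move* replaces a term $h$ of a path by the closed path which starts at $h$ and reads a defining word of $G$, or does the reverse. The homomorphism is injective exactly when every path from $1$ to $1$ is connected to the one-term path by a chain of moves.

Encode such a chain by concatenating its paths. Since $c_i\ne1$, the boundaries between the paths are exactly the places where two consecutive terms equal $1$. It is therefore first-order to say that a sequence splits at these places into paths from $1$ to $1$, that the first and last of these paths are as prescribed, and that neighbouring paths differ by a move. The conjunction of the three conditions is $\psi$. ∎

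**Theorem 6.** *Let $M$ be a special monoid which is not a group. There is a sentence which is true in $M$ and false in every special monoid not isomorphic to $M$.*

*Proof.* Write $M=M(G,X,\mathcal R)$. Then $X$ is non-empty. The sentence, evaluated in a special monoid $N$, asserts the existence of elements $y_x$ $(x\in X)$ and $c_1,\dots,c_m$ with the following four properties.

1. The $y_x$ have length one, and every element of length one lies in $U(N)\,y_x\,U(N)$ for exactly one $x$.
2. The formula of Lemma 8 holds, with one of the $y_x$ as $y$.
3. After substitution of the $y_x$ and the $c_i$, every relator of $\mathcal R$ equals $1$, and all its proper segments are reduced words of $N$.
4. For every pair $(u,v)$ which is not reduced, the reduced words of $u$ and $v$ have the forms (4), for some $R\in\mathcal R$, some $1\le j<n$ and some unit $h$.

Properties 3 and 4 are expressed by means of the formula for reduced pairs. The sentence is true in $M$.

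Suppose it is true in $N$. By 1 and 2, we may regard $N$ as $M(G,X,\mathcal R')$ for some list $\mathcal R'$. By 3, the identity map of $F(G,X)$ induces a homomorphism from $M$ onto $N$.

Cut a core of $\mathcal R'$ after its first letter. The two parts are reduced words of $N$, and they form a pair which is not reduced. By 4, this core contains a core of $\mathcal R$. Hence every word reduced for $\mathcal R$ is reduced for $\mathcal R'$. By Lemma 1, the homomorphism is injective. ∎

# Chapter 2. Membership problems for special monoids

## 2.1. Membership in rational subsets

Fix $M=M(G,X,\mathcal R)$, with $G$ finitely presented. An *automaton* is a finite directed graph with initial and final vertices, whose edges are labelled by letters of $X$ or elements of $G$. It *accepts* the words of $F(G,X)$ which label paths from an initial to a final vertex. The images in $M$ of the sets of accepted words are the *rational subsets* of $M$. The *membership problem for rational subsets* asks, given an automaton and an element, whether the element lies in the subset defined by the automaton.

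For vertices $s,t$, let $E(s,t)$ be the set of labels of those paths from $s$ to $t$ which use no letter of $X$. It is a rational subset of $G$. The next lemma adapts the saturation procedure of M. Benois [2].

**Lemma 9.** *Suppose membership in rational subsets is solvable in $G$. From any automaton one can construct another which defines the same subset of $M$ and accepts the reduced word of every element of that subset.*

*Proof.* A word $g_0x_1g_1\cdots x_ng_n$ with $n\ge1$ labels a path from $s$ to $t$ exactly when there are edges $s_i\to t_i$ labelled $x_i$ such that

$$g_0\in E(s,s_1),\qquad g_i\in E(t_i,s_{i+1})\quad(0<i<n),\qquad g_n\in E(t_n,t).$$

This condition is decidable.

Whenever the core of a relator (2) labels a path from $s$ to $t$, add an edge from $s$ to $t$ labelled $g_n^{-1}$. Repeat as long as possible, adding at most one edge for each triple $(R,s,t)$. The process ends, and it does not change the subset of $M$. The final set of accepted words is closed under reductions. ∎

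**Theorem 7.** *For a special monoid $M$, the following are equivalent.*

(a) *Membership in rational subsets is solvable in $U(M)$.*

(b) *Membership in rational subsets is solvable in $M$.*

(c) *There is an algorithm which decides whether two rational subsets of $M$ intersect.*

*Proof.* Clearly (c) implies (b), and (b) implies (a). Assume (a), and apply Lemma 9 to the two given automata. By Lemma 1, the subsets intersect exactly when the new automata accept a common word of $F(G,X)$.

Form a graph whose vertices are the pairs $(s,s')$ of vertices of the two automata. Draw an edge from $(s,s')$ to $(t,t')$ in either of two cases: there are edges $s\to t$ and $s'\to t'$ labelled by the same letter of $X$; or $E(s,t)$ meets the corresponding set $E'(s',t')$ of the second automaton. The second case is decidable, since it says that $1$ belongs to the rational subset $E(s,t)E'(s',t')^{-1}$ of $G$.

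A common word exists exactly when this finite graph has a path from a pair of initial vertices to a pair of final vertices. ∎

## 2.2. Membership in submonoids

The *membership problem for submonoids* asks, given elements $w,w_1,\dots,w_m$, whether $w$ lies in the submonoid generated by the $w_i$. We shall encode the vertices of an automaton in generators of a submonoid, as M. Lohrey and B. Steinberg [7] did for groups with infinitely many ends.

Suppose $\mathcal R$ contains a relator (2). Put

$$p=x_1,\qquad q=g_1x_2g_2\cdots x_ng_n,$$

so that $pq=1$. Let $D$ be the set of $h\in G$ for which $hg_1$ is a coefficient of some relator. The set $D$ is finite and contains $1$.

**Lemma 10.** *For $a,g,b\in G$, the word $aqgpb$ is reduced. It is not equal in $M$ to any element $uphqv$ with $u,v\in M$ and $h\in G\setminus D$.*

*Proof.* The word $q$ is reduced and left invertible, so $aqgpb$ is reduced by Lemma 2. Its length is $n$ and its last letter is $x_1$.

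Let $U,V$ be the reduced words of $u,v$. By Lemma 2, the words $Up$ and $qV$ are reduced. A core in $UphqV$ would therefore contain the coefficient $hg_1$, which is impossible since $h\notin D$. So $UphqV$ is reduced. Either its length exceeds $n$, or its last letter is $x_n$. By II, $x_n\ne x_1$. ∎

**Theorem 8.** *Let $M$ be a special monoid containing a right invertible element which is not a unit. Then membership in submonoids is solvable in $M$ if and only if membership in rational subsets is solvable in $U(M)$.*

*Proof.* Finitely generated submonoids are rational subsets, so one direction follows from Theorem 7.

For the other, write $M=M(G,X,\mathcal R)$ and suppose membership in submonoids is solvable in $M$. The list $\mathcal R$ is non-empty, since every right invertible element of $F(G,X)$ is a unit. We may assume that $G$ is infinite, as the conclusion is clear for finite groups. The identity problem in $G$ is solvable, being membership in the trivial submonoid.

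Let $K\subseteq G$ be given by an automaton with labels in $G$. We may assume that its vertices are $1,\dots,r$, that $1$ is the only initial vertex, and that $r\ne1$ is the only final vertex. Since $G$ is infinite and $D$ is finite, a search finds $t_1,\dots,t_r\in G$ with $t_it_j^{-1}\notin D$ for all $i\ne j$. In particular, the $t_i$ are distinct. Put

$$[i,g,j]=t_i^{-1}\,q\,g\,p\,t_j.$$

By Lemma 10, different triples give different elements, none equal to $1$. Also $[i,g,j][j,g',l]=[i,gg',l]$.

Let $N$ be the submonoid generated by the elements $[i,g,j]$, one for each edge from $i$ to $j$ labelled $g$. If the edges in a product of these generators do not form a path, then the product contains a factor $pt_jt_l^{-1}q$ with $j\ne l$. By Lemma 10, such a product is not of the form $[1,g,r]$. Hence $g\in K$ if and only if $[1,g,r]\in N$. ∎

**Theorem 9.** *There is a special monoid in which membership in submonoids is unsolvable, although it is solvable in the group of units.*

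*Proof.* C. Bodart [3] proved that there is a finitely generated nilpotent group $G$ in which membership in submonoids is solvable and membership in rational subsets is unsolvable. Such a group is finitely presented. Adjoin letters $p,q$ and the relation $pq=1$. The resulting special monoid has group of units $G$ by Lemma 2, and Theorem 8 applies. ∎
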